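# Thermal eigenstates of localized circuits in all dimensions above one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandran, Pal, Laumann and Scardicchio proposed that a system can be localized in the thermodynamic limit although its finite-size eigenstates are thermal. Their argument is perturbative, assumes a thermal boundary layer, and is inconclusive in $d=2$. We prove that the phenomenon occurs in periodically driven systems in every $d\ge2$. We attach a closed bath by a single bond to a kicked Ising model of $L^d$ spins with arbitrary longitudinal fields. A random bath of $O(L)$ qubits makes every eigenstate thermal. An explicit, strictly local, constant-depth bath of $L^{1+o(1)}$ qubits makes almost every eigenstate thermal throughout the bulk. We also give a bulk whose l-bits provably survive either bath as l\*-bits. This yields local circuits for which the long-time and thermodynamic limits do not commute, with no unproved assumption.

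## I. Introduction

Whether an isolated quantum system equilibrates is usually decided by examining its eigenstates. Thermalizing systems are expected to obey the eigenstate thermalization hypothesis (ETH) [1]. Many-body localized (MBL) systems violate it, because their eigenstates are labelled by conserved quasi-local operators called l-bits [2].

Chandran, Pal, Laumann and Scardicchio [3] challenged this practice. They argued that a thermal boundary layer turns l-bits into l\*-bits, whose lifetimes are finite but exponentially long in the linear size $L$. The eigenstates would then be thermal while the bulk dynamics stays localized. Their argument assumes ETH for the layer and uses the Golden Rule and a Markov approximation. It applies for $d>2$.

Avalanche theory [4,5] has since predicted that much smaller thermal seeds suffice, also in $d=2$. It assumes that the growing seed continues to behave as a random matrix (see Ref. [6] for a recent account). A single long-lived edge spin that looks thermal in eigenstates was found in Ref. [7]. On the rigorous side, ETH has been proved for special Clifford circuits, for almost all eigenstates by Ippoliti and Long [8] and for all eigenstates by Tsuji [9]. Those circuits have no localized bulk. To our knowledge, the coexistence of ETH with an extensive set of l\*-bits has not been proved for a local model.

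In this article, we prove it for Floquet systems. In Sec. III, we show that random kicks on one site relax the entire sample in a time $e^{O(L)}$, however strong the random fields. In Sec. IV, we supply these kicks from a small closed bath. The main difficulty is that a local bath has only polynomially many gates but must act as noise for an exponentially long time. We overcome it by building a pseudorandom generator into the bath. Table I summarizes the results.

**Table I.** Three versions of the boundary instability.

| | Ref. [3] | Theorem 1 | Theorem 2 |
|---|---|---|---|
| Status | Heuristic | Proved | Proved |
| Dynamics | Hamiltonian | Floquet | Floquet |
| Dimension | $d>2$ | $d\ge2$ | $d\ge2$ |
| Bath spins | $L^{d-1}$ | $O(L)$ | $L^{1+o(1)}$ |
| Bonds to the bath | $L^{d-1}$ | One | One |
| Bath | Assumed ETH | Random, nonlocal | Explicit, local |
| Thermal eigenstates | All | All | Almost all, in the bulk |

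## II. Background

Consider $V=L^d$ qubits on a cube with Floquet operator $U_b$. We write $\|\cdot\|$ for the operator norm and $\|O\|_2^2=\mathrm{Tr}\,O^\dagger O/\mathrm{Tr}\,1$. Constants do not depend on $L$, which is taken large, and $\log$ is to base two.

### A. l-bits and l\*-bits

An l-bit is a conserved traceless Hermitian operator with $\tau^2=1$ that is quasi-local. This means that for every $r$ larger than some radius $\rho$, it is within $Ce^{-r/\xi}$ in norm of an operator supported within distance $r$ of its centre. A complete set consists of $V$ independent commuting l-bits.

For an l\*-bit, conservation is relaxed to $\|[U,\tau]\|\le Ce^{-L/\zeta}$. It is still frozen in the thermodynamic limit, because

$$\|U^{-t}\tau U^t-\tau\|\le t\,\|[U,\tau]\|. \tag{1}$$

### B. Eigenstate thermalization

In a Floquet system the thermal value of a traceless operator is zero. ETH is called strong if every eigenstate reproduces this value as $L\to\infty$, and weak if almost every eigenstate does. Exact l-bits violate even the weak form.

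Expanding the reduced state of a region $A$ in Pauli strings $P$ gives

$$\|\rho_A-2^{-|A|}\|_1^2\le 2^{|A|}\,\mathrm{Tr}\rho_A^2-1=\sum_{P\ne1\text{ on }A}\langle P\rangle^2. \tag{2}$$

### C. Coupling to the bath

We join a corner site $0$ of the cube to one qubit $B$ of an $n$-qubit bath:

$$U=U_\partial\,e^{-i\lambda Z_0Z_B}\,U_b. \tag{3}$$

We assume $|\sin2\lambda|\ge e^{-L}$, which covers every fixed $\lambda$ with $\sin2\lambda\neq0$.

Both of our baths permute basis states up to phases, $U_\partial|x\rangle=e^{i\phi_x}|\Pi x\rangle$. If $s(x)=\pm1$ is the value of $Z_B$, then

$$U\,|x\rangle\otimes\psi=e^{i\phi_x}|\Pi x\rangle\otimes U_{s(x)}\psi,\qquad U_s=e^{-i\lambda sZ_0}U_b. \tag{4}$$

The bath therefore drives the bulk with a sequence of signs. We write $W_t(x)=U_{s(\Pi^{t-1}x)}\cdots U_{s(x)}$.

## III. Visibility of the bulk from one site

The instability requires that the l-bit tails at the boundary be no smaller than exponential. We express this without reference to l-bits. Let $O(t)=U_b^{-t}OU_b^t$.

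**Definition.** The bulk is *visible*, with integer constant $C_0$, if every traceless $O$ satisfies

$$\max_{0\le t<w}\|[O(t),Z_0]\|_2\ge e^{-C_0L}\|O\|_2,\qquad w=C_0L. \tag{5}$$

### A. The kicked Ising model

A standard model of Floquet localization [10] is

$$U_b=\exp\Big[-i\sum_{\langle ij\rangle}J_{ij}Z_iZ_j-i\sum_ih_iZ_i\Big]\exp\Big[-i\sum_ib_iX_i\Big]. \tag{6}$$

The bonds may be any set of nearest-neighbour pairs that connects each site to $0$ in at most $R=dL$ steps. For a fixed $\kappa\in(0,1]$, we require two conditions at every site $i$:

1. $|\sin2b_i|\ge\kappa$.
2. The numbers $\exp(2i\sum_jJ_{ij}s_j)$, for different choices of signs $s_j$ on the sites bonded to $i$, are at least $\kappa$ apart.

The fields $h_i$ are arbitrary.

**Lemma 1.** This bulk is visible, with $C_0$ depending only on $d$ and $\kappa$.

The proof is a quantitative relative of the site-by-site controllability argument of Ref. [11].

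*Proof.* Fix $O$ and put $\nu(A)=\|[O,A]\|_2$. Then $\nu(AA')\le\nu(A)\|A'\|+\|A\|\nu(A')$, and $\nu(A^\dagger)=\nu(A)$ for unitary $A$. With $B_i=h_i+\sum_jJ_{ij}Z_j$, direct calculation gives

$$Y_i=\frac{Z_i(1)-\cos(2b_i)Z_i}{\sin2b_i},\qquad X_i=-iY_iZ_i,$$

$$G_i:=X_iX_i(-1)=e^{2iZ_iB_i},\qquad e^{2iB_i}=\frac{G_i+G_i^\dagger}{2}+Z_i\frac{G_i-G_i^\dagger}{2}.$$

Suppose $\nu(Z_i(t'))\le\eta$ for $|t'-t|\le1$. These identities give $\nu(X_i(t'))\le3\eta/\kappa$ for $t'=t-1,t$, and hence $\nu(e^{2iB_i(t)})\le13\eta/\kappa$.

Let $j$ be bonded to $i$, and work in the joint eigenbasis of all the $Z(t)$. Two basis states with different $Z_j(t)$ have values of $e^{2iB_i(t)}$ at least $\kappa$ apart. Comparing the two commutators entry by entry gives

$$\nu(Z_j(t))\le Q\eta,\qquad Q=26/\kappa^2.$$

Now take $\eta=\max_{|t|\le R+1}\nu(Z_0(t))$ and iterate along paths from $0$. This gives $\nu(Z_j),\nu(X_j)\le Q^{R+1}\eta$ for all $j$. Every nontrivial Pauli string anticommutes with some $X_j$ or $Z_j$, so

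$$\|O\|_2^2\le\tfrac14\sum_j\big[\nu(X_j)^2+\nu(Z_j)^2\big]\le VQ^{2R+2}\eta^2.$$

Replacing $O$ by $O(R+1)$ yields Eq. (5). ∎

### B. Relaxation under random signs

For a pattern $\sigma$ of $w$ signs, let $W_\sigma=U_{\sigma_0}U_{\sigma_1}\cdots U_{\sigma_{w-1}}$.

**Lemma 2.** Let the bulk be visible and let $\sigma$ be random. Suppose that some pattern, and each of the $w$ patterns differing from it in one place, has probability at least $2^{-w}$. Then for traceless $O$,

$$\|\mathbb E\,W_\sigma^\dagger OW_\sigma\|_2\le(1-\delta)\|O\|_2,\qquad\delta=e^{-C_1L},$$

where $C_1\ge1$ depends only on $C_0$.

*Proof.* Take $\|O\|_2=1$. Along the reference pattern, set $O_0=O$, $O_{k+1}=U_{\sigma_k}^\dagger O_kU_{\sigma_k}$ and $a_k=\|[O_k,Z_0]\|_2$.

Omitting the $k$th kick changes the operator by $|\sin\lambda|\,a_k$. Hence $\|O_k-O(k)\|_2\le\sum_{j<k}a_j$, and so $\|[O(k),Z_0]\|_2\le2w\max_ja_j$. By Eq. (5), some $a_k$ is at least $e^{-C_0L}/2w$.

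Reversing that sign changes $v_\sigma=W_\sigma^\dagger OW_\sigma$ by exactly $|\sin2\lambda|\,a_k$ in norm. The $v_\sigma$ are unit vectors, so if $p_\sigma$ are their probabilities,

$$\|\mathbb E\,v_\sigma\|_2^2=1-\sum_{\{\sigma,\sigma'\}}p_\sigma p_{\sigma'}\|v_\sigma-v_{\sigma'}\|_2^2\le1-4^{-w}a_k^2\sin^22\lambda.$$

This has the stated form. ∎

## IV. Boundary instability of localized circuits

### A. Long-time thermalization by a random bath

We first take $\Pi$ to be a uniformly random cycle through all $N=2^n$ bath states, with independent uniform phases $\phi_x$.

**Theorem 1.** Let the bulk be visible. There is a constant $C$ such that, for $n\ge CL$ and with probability at least $1-\exp(-2^{n/25})$,

$$|\langle\Psi'|P|\Psi\rangle|\le2^{-n/10}$$

for all normalized eigenvectors $\Psi,\Psi'$ of $U$ and all Pauli strings $P\ne1$ on bulk and bath.

By Eq. (2), every eigenstate is then within $2^{-n/20}$ of maximally mixed on every region of at most $n/20$ sites. In $d\ge3$ one boundary layer is a large enough bath. In $d=2$ a fixed number of rows suffices, whatever the fields $h_i$.

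*Proof.* We use the matrix Azuma inequality (Theorem 7.1 of Ref. [12], applied to the Hermitian dilation). For martingale differences $D_h$ on the bulk space with $\|D_h\|\le2$, it gives

$$\Pr\Big[\Big\|\frac1M\sum_{h=1}^MD_h\Big\|\ge\epsilon\Big]\le2^{V+1}e^{-M\epsilon^2/32}. \tag{7}$$

Put $\epsilon=2^{-n/10}$. Write an eigenvector with eigenvalue $e^{i\theta}$ as $\Psi=N^{-1/2}\sum_x|x\rangle\otimes\psi_x$. By Eq. (4),

$$\psi_{\Pi x}=e^{i(\phi_x-\theta)}U_{s(x)}\psi_x. \tag{8}$$

Since $\Pi$ is a single cycle, every $\psi_x$ is a unit vector.

*Strings diagonal on the bath.* Let $P=f\otimes O$ with $f(x)=\pm1$. Put $T=\lfloor2^{n/8}\rfloor$ and $M=\lceil2^{n/4}\rceil$. Shifting the sum over $x$ along the cycle and using Eq. (8) gives

$$\langle\Psi'|P|\Psi\rangle=\frac1N\sum_x\langle\psi'_x|\,\frac1M\sum_{h=1}^Me^{i\omega h}F_h(x)\,|\psi_x\rangle, \tag{9}$$

where $\omega=T(\theta'-\theta)$ and $F_h(x)=f(\Pi^{hT}x)\,W_{hT}(x)^\dagger OW_{hT}(x)$. It suffices to bound the norm of the inner average for all $x$ and $\omega$.

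Fix $x$, and first replace $\Pi x,\dots,\Pi^{MT}x$ by independent uniform states. Consider the mean of $F_h$ given the trajectory up to time $(h-1)T$. It vanishes if $f\ne1$, because the last state does not enter $W_{hT}$. If $f=1$, then $O$ is traceless, and Lemma 2 bounds the norm of the mean by

$$2^{V/2}(1-\delta)^{\lfloor(T-1)/w\rfloor}\le\epsilon/3.$$

Subtract these means and apply Eq. (7). For a fixed $\omega$, the inner average exceeds $2\epsilon/3$ in norm with probability at most $2^{V+1}\exp(-2^{n/20}/288)$.

The true trajectory is the independent one conditioned on having no repetition. That event has probability at least $1/2$, since $(MT)^2\ll N$, so the failure probability at most doubles. Finally, rounding $\omega$ to a grid of $N$ points costs at most $\pi M/N\le\epsilon/3$.

*Strings that flip bath spins.* Let $P$ act as $O$ on the bulk and as $|x\rangle\mapsto\eta_x|x\oplus a\rangle$ on the bath, with $a\ne0$. Conjugating $U$ by independent uniform phases $e^{i\chi_x}$ does not change its distribution. We may therefore fix $\Pi$ and $\phi$ and use only the randomness of $\chi$.

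For given eigenvalues, Eq. (8) gives $\psi_x=S_x\psi_0$ and $\psi'_x=S'_x\psi'_0$ with fixed unitaries $S_x,S'_x$. After conjugation, the matrix element is bounded by the norm of

$$\frac1N\sum_x\eta_x\,e^{i(\chi_x-\chi_{x\oplus a})}\,S'^{\dagger}_{x\oplus a}OS_x.$$

The $N/2$ pairs $\{x,x\oplus a\}$ contribute independent terms of mean zero and norm at most 2. By Eq. (7), the norm exceeds $\epsilon$ with probability at most $2^{V+1}e^{-N\epsilon^2/64}$. This also covers degenerate eigenvalues.

A union bound over strings, starting states, grid points and pairs of eigenvalues costs a factor $e^{O(V+n)}$. Since $V\le n^d$, the theorem follows. ∎

### B. Long-time thermalization by a local bath

The bath above is nonlocal. We now replace it by a deterministic local circuit.

**Theorem 2.** Fix $C_0$ and $a\ge3$. There is an explicit depth-three circuit $U_\partial$ of NOT, CNOT, Toffoli and SWAP gates, acting on neighbouring qubits of a planar strip of $L^{1+o(1)}$ qubits, with the following property. For every bulk that is visible with constant $C_0$, every orthonormal eigenbasis $\Psi_\alpha$ of $U$, and every traceless bulk operator $O$,

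$$2^{-V-n}\sum_\alpha|\langle\Psi_\alpha|O|\Psi_\alpha\rangle|^2\le2^{-(\log L)^a}\|O\|_2^2. \tag{10}$$

There are $2^{O((\log L)^{a-1})}$ bulk Pauli strings of weight at most $(\log L)^{a-2}$. Sum Eq. (10) over them and apply Markov's inequality and Eq. (2). All but a superpolynomially small fraction of the eigenstates are then superpolynomially close to maximally mixed, simultaneously on all bulk regions of that size.

The bath runs the generator of Impagliazzo, Nisan and Wigderson [13], built from the small-bias strings of Ref. [14]. Let $\ell=\lceil(\log L)^{a+1}\rceil$, and let $\mathbb F$ be the field with $2^\ell$ elements, whose members we also read as $\ell$-bit integers. Let $m$ and $K$ be the least powers of two with $m\ge2C_1L$ and $K\ge L^5$.

A seed is a vector $u=(z,\alpha_1,\beta_1,\dots,\alpha_m,\beta_m)\in\mathbb F^{2m+1}$. Write $u_{<j}$ for its first $2j-1$ components. For a counter value $c=\sum_{j=1}^mc_j2^{j-1}$, let $\mathcal G_c$ be the invertible map that performs, for $j=m,\dots,1$ in turn,

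$$u_{<j}\leftarrow u_{<j}+c_j\beta_j\,(1,\alpha_j,\dots,\alpha_j^{2j-2}). \tag{11}$$

The output $z_c$ is the first component of $\mathcal G_c(u)$.

**Lemma 3.** For any unitaries $A_c(z)$, of any finite dimension,

$$\Big\|\mathbb E_u\prod_{c=0}^{2^m-1}A_c(z_c)-\prod_{c=0}^{2^m-1}\mathbb E_zA_c(z)\Big\|\le4m^22^{-\ell},$$

where $u$ and $z$ are uniform.

This is the unitary form of a bound due to Hoza, Pyne and Vadhan, who built on work of Rozenman and Vadhan [15]. Appendix A gives a proof. Its independence of the dimension is what allows a bath much smaller than the bulk.

**Lemma 4.** There are integers $D=L^{o(1)}$ and $1\le K_0=O(L^3)$, and a circuit of the form stated in Theorem 2, that produces the following signs from a uniformly random basis state.

- $D$ independent sources take turns, each supplying every $D$th sign.
- Each source runs in cycles of $K$ turns. Its counter $c$ increases by one per cycle, modulo $2^m$.
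- Its seed, default sign, initial counter and initial position in the cycle are independent and uniform.
- It outputs its default sign, except that the sign is reversed at turn $z_c$ of the cycle if $K_0\le z_c<K$.

The circuit is constructed in Appendix B.

*Proof of Theorem 2.* Take $\|O\|_2=1$. By Eq. (4), the infinite-temperature autocorrelation of $O$ is

$$G(t)=\mathbb E_x\,2^{-V}\,\mathrm{Tr}\big[O^\dagger W_t(x)^\dagger OW_t(x)\big].$$

Put $T=3KD\lceil2\ell/\delta\rceil$, so that $2^\ell T\le2^{m-\ell}$. We bound $G(t)$ for $T\le t\le2^\ell T$.

*Step 1: removing the generators.* Condition on all source data except the seeds. Some counter overflows before time $t$ with probability at most $D2^{-\ell}$. Suppose none does.

Fix all sources but one. The map $O\mapsto W_t^\dagger OW_t$ is then an ordered product of unitaries on operator space, one for each cycle of the remaining source. Each factor depends only on that cycle's $z_c$. Apply Lemma 3, with identity factors for the counter values not visited. It replaces these $z_c$ by independent uniform variables at a cost $4m^22^{-\ell}$. Do this for each of the $D$ sources.

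*Step 2: choosing windows.* Call $w$ consecutive periods a *window* if they contain none of the first $K_0$ turns of any cycle of any source. Of any $KD$ consecutive starting times, at most $D(K_0D+w)<KD$ are excluded. We can thus choose a window starting in $[3qKD,(3q+1)KD)$ for each integer $0\le q<\lceil2\ell/\delta\rceil$.

A window meets one cycle of each source. The chosen windows are more than a cycle apart, so each depends on its own $D$ variables $z_c$.

*Step 3: contraction.* Call a window *free* if none of its variables reverses a sign outside it. This has probability at least $1-DK2^{-\ell}\ge1/2$, independently for different windows.

Condition on which windows are free, and on all variables not belonging to a free window. The signs outside the free windows are then fixed, and the patterns inside them are independent. In a free window, the default pattern and each single reversal have probability at least $2^{-\ell-1}\ge2^{-w}$. By Lemma 2, each free window contracts traceless operators by a factor $1-\delta$. On traceless operators, the averaged map therefore has norm at most

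$$(1-\delta/2)^{2\ell/\delta}\le2^{-\ell}.$$

Adding the errors gives $|G(t)|\le6Dm^22^{-\ell}$.

*Step 4: eigenstates.* We finish with a Mazur-type bound [16]. The operator $\bar O=2^{-\ell}\sum_{h=1}^{2^\ell}U^{-hT}OU^{hT}$ has the same diagonal elements as $O$ in any eigenbasis. The left side of Eq. (10) is therefore at most

$$\|\bar O\|_2^2\le2^{-\ell}+6Dm^22^{-\ell}\le2^{-(\log L)^a}.$$

This proves the theorem. ∎

### C. Emergence of l\*-bits

Suppose $U=U'U_{\rm loc}$, and $\tau$ is an l-bit of $U_{\rm loc}$. If $U'$ acts only at distances greater than $r>\rho$ from the centre of $\tau$, it commutes with the truncation of $\tau$. Hence

$$\|[U,\tau]\|=\|[U',\tau]\|\le2Ce^{-r/\xi}. \tag{12}$$

Thus any bulk of Sec. III A that obeys the l-bit ansatz, interacting or not, acquires both l\*-bits and thermal eigenstates. We now give an example in which the ansatz can be proved.

Keep all bonds along the first axis, so that the bulk is a stack of chains. Link the chains by keeping also the bonds in the face $x_1=1$, which contains site $0$. Set $h_i=0$, and draw the $b_i$ independently and uniformly from $[\pi/8,3\pi/8]$. Give the bond from $x$ to $x+e_\mu$ the strength $2^qJ$, where $q=2\mu-2+(x_\mu\bmod2)$.

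Signed sums of distinct powers of two are distinct, so Lemma 1 applies with $\kappa=J$ for small $J>0$. Let $U_{\rm loc}$ be the Floquet operator of the unlinked chains.

**Lemma 5.** For small fixed $J$, each chain has a complete set of l-bits, each a combination of $O(L^2)$ Pauli strings. Those centred at site $y$ have radius at most $\rho_y$, where $\Pr[\rho_y>\rho]\le Ce^{-\rho/4}$. At most $2r+2\max_y\rho_y+C$ centres lie in the first $r$ sites.

The proof is in Appendix C.

**Theorem 3.** Let $d\ge2$, and attach either bath to this bulk. With probability tending to one, the following hold together.

1. There are $L^d$ independent commuting quasi-local Pauli operators $\tau$. All but $O(L^{d-1}\log L)$ of them satisfy $\|[U,\tau]\|\le Ce^{-y/\xi}$, where $y$ is the depth of the centre below the linked face.
2. For every $\varepsilon>0$, a fraction at least $1-2\varepsilon-o(1)$ of them are l\*-bits with $\zeta=\xi/\varepsilon$.
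3. The eigenstates obey Theorem 1 or Theorem 2, according to the bath.

*Proof.* With probability tending to one, all radii in Lemma 5 are $O(\log L)$. The factor $U'$ acts only on the linked face and the bath. Statements 1 and 2 follow from Eq. (12) and the count of centres. Statement 3 follows from Lemma 1. ∎

With the second bath, $U$ is a strictly local circuit of constant depth, and no gate becomes weak as $L$ grows. Take any $\tau$ with $y\ge L/4$, and let $G_\tau$ be its autocorrelation. Then

$$\lim_{t\to\infty}\lim_{L\to\infty}G_\tau(t)=1,\qquad\lim_{L\to\infty}\lim_{t\to\infty}\frac1t\sum_{t'<t}G_\tau(t')=0. \tag{13}$$

The first limit follows from Eq. (1). The time average in the second equals the left side of Eq. (10), evaluated in a basis that diagonalizes $\tau$ within each eigenspace of $U$.

## V. Experiments

The local bath is an existence proof and would be impractical to build. Its effect is simple to imitate on a digital processor, by randomly switching the sign of one longitudinal field.

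For independent signs, Lemma 2 bounds all relaxation times above by $e^{O(L)}$. Eqs. (1) and (12), applied step by step, bound the lifetime of an l-bit at depth $y$ below by a constant times $e^{y/\xi}$. Measuring relaxation against depth would test both bounds in the geometry proposed in Ref. [3].

## VI. Conclusions

We have proved that the eigenstates of a strictly local circuit can be thermal while its bulk stays localized in the thermodynamic limit. This holds in every $d\ge2$, including the case left marginal in Ref. [3]. A single local bath works for all visible bulks with a given constant, so the bulk eigenstate values it produces cannot distinguish localized from thermalizing dynamics.

Several parts of the picture in Ref. [3] remain unproved.

- We do not treat static Hamiltonians, or $d=1$, where our baths would be at least as large as the sample.
- We do not prove level repulsion, or a volume law for regions of extensive size.
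- The local bath is engineered and has conserved quantities of its own. Theorem 2 covers neither bath observables nor every eigenstate.
- The thermalization theorems allow interacting bulks, but in our unconditional example the l-bits interact only through the boundary. We make no claim that localization in $d\ge2$ survives generic bulk interactions.

## Appendix A: Error of the generator

Put $\mu=2m2^{-\ell}\le1/2$. On functions of $u\in\mathbb F^{2j-1}$, define

$$(\mathcal Sf)(u)=\mathbb E_{\alpha,\beta}\,f\big(u+\beta(1,\alpha,\dots,\alpha^{2j-2})\big).$$

The additive characters diagonalize $\mathcal S$. The eigenvalue for a nonzero label $(k_i)$ is $\Pr_\alpha[\sum_ik_i\alpha^i=0]$, which lies in $[0,\mu]$. So $\mathcal S$ is self-adjoint, fixes constants, and has norm at most $\mu$ on functions of mean zero, including vector-valued ones.

Let $I$ be a dyadic block of $2^j$ counter values. For $u\in\mathbb F^{2j+1}$, let $A_I(u)$ be the ordered product over $I$ obtained by running steps $j,\dots,1$ of Eq. (11) from $u$. Let $\bar A_I$ be its mean, and let $I',I''$ be the two halves of $I$.

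For vectors $v,v'$, put $f(u)=A_{I'}(u)^\dagger v$ and $g(u)=A_{I''}(u)v'$. Eq. (11) gives $\langle v,\bar A_Iv'\rangle=\mathbb E\langle f,\mathcal Sg\rangle$. Subtracting the means of $f$ and $g$,

$$|\langle v,(\bar A_I-\bar A_{I'}\bar A_{I''})v'\rangle|\le\mu\sqrt{\|v\|^2-\|\bar A_{I'}^\dagger v\|^2}\,\sqrt{\|v'\|^2-\|\bar A_{I''}v'\|^2}. \tag{A1}$$

Also $\|\bar A_I^\dagger v\|^2\le\mathbb E\|\mathcal Sf\|^2$, which gives

$$\|v\|^2-\|\bar A_I^\dagger v\|^2\ge(1-\mu^2)\big(\|v\|^2-\|\bar A_{I'}^\dagger v\|^2\big). \tag{A2}$$

Let $P_j$ be the ordered product of the $\bar A_I$ over all blocks of length $2^j$. Then

$$P_j-P_{j-1}=\sum_I\Big(\prod_{H<I}\bar A_H\Big)\big(\bar A_I-\bar A_{I'}\bar A_{I''}\big)\Big(\prod_{H>I}\bar A_{H'}\bar A_{H''}\Big).$$

Take a matrix element between unit vectors, apply (A1) to each term, and use Cauchy–Schwarz. By (A2), the squared left factors are bounded by a telescoping sum of total at most $(1-\mu^2)^{-1}$. Since $\|\bar A_{I'}\|\le1$, the squared right factors are bounded by a telescoping sum of total at most 1. Hence $\|P_j-P_{j-1}\|\le2\mu$ and $\|P_m-P_0\|\le2m\mu$, which is Lemma 3. ∎

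## Appendix B: The local bath

We cannot prepare the state of the bath, so the construction must work without initializing any bit.

**One source.** Its memory is a ring of $m$ cells and a processor. Cell $j$ holds $\alpha_j,\beta_j,c_j$ and a spare bit $r_j$. The processor holds $z$, a clock $k$ modulo $K$, an output bit $o$, two spare cells, a spare bit $r_0$ and two further spare bits.

The first $K_0$ steps of each cycle apply $\mathcal G_c^{-1}$, then $c\to c+1$, then $\mathcal G_{c+1}$. By Eq. (11), $\mathcal G_c$ is a list of $O(m^2)$ instructions, each using one cell to update another cell or $z$. Each instruction is its own inverse, so $\mathcal G_c^{-1}$ is the reversed list.

The increment adds $c_1\cdots c_{j-1}$ to $c_j$, for $j=m,\dots,1$. We do this with borrowed bits, as in Ref. [17]. Let $\mathcal N$ add $c_ir_{i-1}$ to $r_i$ for $i=1,\dots,j-1$ in turn. It is linear in the $r_i$. Applying $\mathcal N^{-1}$, flipping $r_0$ and applying $\mathcal N$ therefore adds $c_1\cdots c_{j-1}$ to $r_{j-1}$. Adding $r_{j-1}$ to $c_j$ before and after gives the required update, whatever the spare bits contain.

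The program thus has $O(m^2)$ instructions on at most two cells each, arranged in a fixed number of nested loops. Pad the loops to lengths that are powers of two, so that the loop indices are blocks of binary digits of $k$.

The ring advances by one cell per step, and cell $j$ is by definition the one facing the processor when $k\equiv j\pmod m$. An instruction takes two revolutions. Its cells are swapped into the spare cells as they pass, updated at the end of the first revolution, and swapped back during the second. Hence $K_0=O(m^3)$.

One step of the source consists of:

1. the operations scheduled for clock value $k$;
2. two successive flips of $o$, both conditioned on $k\ge K_0$ and $k=z$;
3. the increment of $k$ and the advance of the ring.

The output is read between the two flips.

**Depth of a step.** Apart from the advance of the ring, a step is a polylogarithmic number of updates, each adding to one bit a function of polylogarithmically many other bits. Each function has a fan-in-two formula over $\mathbb F_2$ of depth $O((\log\log L)^2)$. Indeed, clock comparisons, field multiplication and the linear maps $\alpha\mapsto\alpha^{2^q}$ all have depth $O(\log\log L)$. A power $\alpha^i$ is a balanced product of $O(\log L)$ factors selected by the digits of $i$.

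The theorem of Ben-Or and Cleve [18] adds a formula of depth $h$ to a target bit using $O(4^h)$ NOT, CNOT and Toffoli gates. It borrows two bits with arbitrary values and restores them. Each update therefore costs $L^{o(1)}$ gates, even after routing along a line with SWAPs.

Lay the cells along a line, with the processor at one end. Swapping adjacent cells on even links and then on odd links permutes them in a single cycle. This advances the ring in polylogarithmic depth. A whole step is thus a local circuit of depth $D=L^{o(1)}$ on a line of $O(m\ell)$ bits.

**Constant depth.** We now trade depth for width, as in the retiming of synchronous circuits [19]. Stack $D$ such lines as rows. Two layers of SWAPs between adjacent rows permute the rows in a single cycle. Number the rows in the order of this cycle.

Let $U_\partial$ apply layer $q$ of the step to row $q$, for all $q$ at once, and then permute the rows. It has depth three and acts on $O(m\ell D)=L^{1+o(1)}$ qubits. It runs $D$ separate copies of the source, each completing one step every $D$ periods. Take $B$ to be the bit $o$ in the row between the two flips. The layout can be chosen so that $B$ is a corner of the strip.

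For a uniform basis state, the rows are independent and uniform. Run each copy back to the start of its step, which is a bijection. Then run it back to the start of its cycle, which for each clock value is a bijection on the other bits. The clock value, $o$, $c$ and the seed $\mathcal G_c^{-1}(z,\alpha_1,\dots,\beta_m)$ are therefore independent and uniform. This proves Lemma 4. ∎

## Appendix C: l-bits of the chains

We use the standard fractional-moment and two-interval methods of localization theory [20].

**Reduction to a Jacobi matrix.** Consider one chain, with bonds $J_j\in\{J,2J\}$ and $J_0=J_L=0$. Define Majorana operators

$$\gamma_{2j-1}=Z_j\prod_{k<j}X_k,\qquad\gamma_{2j}=Y_j\prod_{k<j}X_k,$$

and write $\gamma(v)=\sum_av_a\gamma_a$. Conjugate the Floquet operator by half of the transverse kick, which does not change supports. It then acts on the Majoranas by the orthogonal matrix $\mathcal R=\mathcal B\mathcal J\mathcal B$. Here $\mathcal B$ rotates each plane $(2j-1,2j)$ by $b_j$, and $\mathcal J$ rotates each plane $(2j,2j+1)$ by $2J_j$.

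Reversing the sign of the even coordinates turns $\mathcal R$ into $\mathcal R^T$. The block $A$ of $\mathcal R$ on the odd coordinates is therefore symmetric. It is tridiagonal, and with $p_j=\cos^2b_j$,

$$A_{jj}=p_j\cos2J_{j-1}-(1-p_j)\cos2J_j,\qquad A_{j,j+1}^2=(1-p_j)\,p_{j+1}\sin^22J_j.$$

For small $J$ we have $\|A\|\le0.8$ and $|A_{j,j+1}|\le4J$.

Let $f$ be a real unit eigenvector of $A$ with eigenvalue $E$. Then $g=(\mathcal Rf-Ef)/\sqrt{1-E^2}$ is a unit vector on the even coordinates. Since $(\mathcal R+\mathcal R^T)f=2Ef$, the matrix $\mathcal R$ rotates the plane of $f$ and $g$. Orthogonal eigenvectors give orthogonal planes. The $L$ operators $\tau=i\gamma(f)\gamma(g)$ are thus independent, commuting, conserved Pauli operators. It remains to localize them.

**Determinants.** For an interval $I$, let $\Delta_I(E)=\det(A_I-E)$. It depends only on the $p_j$ with $j\in I$ and is affine in each of them. The coefficient of $\prod_jp_j$ is a sum of nonnegative terms, one of which is $\prod_j(\cos2J_{j-1}+\cos2J_j)\ge1$.

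Each $p_j$ has a bounded density, so $\mathbb E|up_j+v|^{-1/2}\le C|u|^{-1/2}$ for real $u,v$. Integrating one variable at a time gives $\mathbb E|\Delta_I(E)|^{-1/2}\le C^{|I|}$.

Call $E$ *bad* for $I$ if $|\Delta_I(E)|\le J^{|I|/4}$. For small $J$, a fixed $E$ is bad with probability at most $(CJ^{1/8})^{|I|}\le e^{-|I|}$. The bad set is a union of at most $|I|$ closed intervals.

**Resonances.** For sites $x\ne y$, put $r=\lfloor(|x-y|-1)/2\rfloor$. Let $I_x$ and $I_y$ consist of the sites within distance $r$ of $x$ and of $y$. They are disjoint, so their bad sets are independent. Call the pair *resonant* if these sets meet. In that case an endpoint of one set lies in the other, which has probability at most

$$4(2r+1)e^{-r-1}\le4|x-y|\,e^{-|x-y|/2}.$$

Let $\rho_y$ be the largest distance from $y$ to a resonant partner, or zero if there is none. Then $\Pr[\rho_y>\rho]\le Ce^{-\rho/4}$.

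**Decay.** Suppose the eigenvalue $E$ of $f$ is not bad for $I_x$. Solve the eigenvalue equation on $I_x$ by Cramer's rule. Each of the at most two boundary terms contains $r+1$ hoppings and a minor of size at most $r$. Hence

$$|f_x|\le2\,(4J)^{r+1}2^rJ^{-(2r+1)/4}\|f\|_\infty\le(8\sqrt J)^{r+1}\|f\|_\infty.$$

Take $8\sqrt J<1$, and let the centre $y$ be a site where $|f|$ is largest. The same inequality at $y$ would be a contradiction, so $E$ is bad for every $I_y$. It is therefore not bad for $I_x$ whenever $|x-y|>\rho_y$, and then

$$|f_x|\le(8\sqrt J)^{|x-y|/2}=:e^{-|x-y|/\xi}.$$

The vector $g$ decays in the same way, because $\mathcal R$ couples only neighbouring sites and $|E|\le0.8$. Truncating $f$ and $g$ to an interval gives an operator supported on that interval, since the Jordan–Wigner strings cancel outside it. As $\|\gamma(v)\|$ is the Euclidean norm of a real vector $v$, each $\tau$ is an l-bit of radius $\rho_y$.

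Finally, each $f$ centred in the first $r$ sites has at least half its weight in the first $r+\max_y\rho_y+C$ sites. By orthonormality, the number of such vectors is at most twice this length. This proves Lemma 5. ∎

## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

[2] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[3] A. Chandran, A. Pal, C. R. Laumann and A. Scardicchio, *Many-body localization beyond eigenstates in all dimensions*, arXiv:1605.00655.

[4] W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[5] I.-D. Potirniche, S. Banerjee and E. Altman, arXiv:1805.01475; S. Gopalakrishnan and D. A. Huse, arXiv:1901.04505.

[6] F. Huveneers, arXiv:2609.39462.

[7] B. Mukherjee, R. Melendrez, M. Szyniszewski, H. J. Changlani and A. Pal, arXiv:2306.01835.

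[8] M. Ippoliti and D. M. Long, arXiv:2509.04410.

[9] N. Tsuji, arXiv:2611.22391.

[10] L. Zhang, V. Khemani and D. A. Huse, Phys. Rev. B **94**, 224202 (2016).

[11] D. Burgarth and V. Giovannetti, Phys. Rev. Lett. **99**, 100501 (2007).

[12] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[13] R. Impagliazzo, N. Nisan and A. Wigderson, *Pseudorandomness for network algorithms*, STOC (1994).

[14] N. Alon, O. Goldreich, J. Håstad and R. Peralta, Random Struct. Algorithms **3**, 289 (1992).

[15] W. M. Hoza, E. Pyne and S. Vadhan, *Pseudorandom generators for unbounded-width permutation branching programs*, ITCS (2021); E. Rozenman and S. Vadhan, *Derandomized squaring of graphs*, RANDOM (2005).

[16] P. Mazur, Physica **43**, 533 (1969).

[17] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[18] M. Ben-Or and R. Cleve, SIAM J. Comput. **21**, 54 (1992).

[19] C. E. Leiserson and J. B. Saxe, J. VLSI Comput. Syst. **1**, 41 (1983).

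[20] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989); M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
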